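\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage[leqno]{amsmath}
\usepackage{amsthm,amssymb,bm}
\usepackage[all]{xy}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\jet}[1]{\bm{\mathrm{t}}^{#1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\epsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

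\begin{document}

\title{Higher algebroids as prolongations of anchored bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
J\'o\'zwikowski and Rotkiewicz associated with an almost Lie algebroid $(E,\kappa)$ a tower of
graded bundles $E^k$ and relations $\kappa_k\subset\T^kE\times\T E^k$. They proved that these
relations are Zakrzewski morphisms and that, for the algebroid of a Lie groupoid, they are
reductions of the canonical flips. We give a short proof of both theorems. The graph of $\kappa$
is itself an anchored vector bundle, and $\kappa_k$ is its $k$-th prolongation, just as $E^k$ is
the $k$-th prolongation of $E$. Both theorems then follow from one elementary lemma on
prolongations.
\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Motivations.}
Right translations reduce the $k$-velocities tangent to the source fibres of a Lie groupoid $\G$
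to a graded bundle $\A^k(\G)$. For $k=1$ this is the Lie algebroid of $\G$. For $k>1$ there is no
natural bracket of sections, and one has to ask what takes its place.

J\'o\'zwikowski and Rotkiewicz \cite{JR} (see also \cite{JRmodels}) answered this question. They
encode the bracket of an algebroid $E$ in a relation $\kappa\subset\T E\times\T E$, and build from
it, by recursion, bundles $E^k$ and relations $\kappa_k\subset\T^kE\times\T E^k$. Their main result
has two forms. The abstract one \cite[Thm.~4.2]{JR} lists eleven properties of $(E^k,\kappa_k)$ for
any almost Lie algebroid. The central property is that $\kappa_k$ is a Zakrzewski morphism. The
groupoid one \cite[Thm.~3.4]{JR} describes $\kappa_k$ as the reduction of the canonical flip of
$\G$. The two forms are proved there by separate inductions on diagrams of relations, and are
compared afterwards \cite[Thm.~4.5]{JR}.

\paragraph{Our results.}
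We prove all three statements, under the original hypotheses and from the original recursive
definitions (Theorems \ref{thm:main} and \ref{thm:groupoid}).

Every vector bundle $P\to Q$ with an anchor $P\to\T Q$ has prolongations $P^{[k]}$, and
$E^k=E^{[k]}$. Lemma \ref{lem:key} says that prolongation preserves morphisms and fibre-wise
isomorphisms and commutes with the tangent functor. Its proof is one triangular change of
coordinates. Our idea is to apply this lemma not only to $E$ but also to \emph{the graph $K$ of
$\kappa$}. Three first-order observations then do the work.
\begin{itemize}
\item $K$ is a vector bundle over $E$, anchored by the first projection $K\to\T E$. The recursion
defining $\kappa_k$ is the recursion satisfied by $K^{[k]}$.
\item The almost Lie axiom says exactly that the second projection $K\to\T E$ is a morphism of
anchored bundles. It therefore maps $K^{[k]}$ into $(\T E)^{[k]}\simeq\T E^k$. This tangency is the
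main difficulty of the abstract theorem, and it is obtained here for all $k$ at once.
\item For a Lie groupoid, right translation is a fibre-wise isomorphism from the graph of the flip
on the source fibres onto $K$. Its prolongation is the reduction of the $k$-th flip.
\end{itemize}
Thus the groupoid theorem needs no induction of its own. We use no general theory of Zakrzewski
morphisms or homogeneity structures, no flows or homotopies, and no existence theorem for
differential equations. No result of \cite{JR} is assumed.

\paragraph{State of research.}
The bundles $E^k$ are due to Colombo and Mart\'in de Diego \cite{CM}, and the relation $\kappa$ to
Grabowski and Urba\'nski \cite{GU}. Apart from \cite{JR}, the closest work is that of Mart\'inez
\cite{Mar15}. He describes $E^k$ by jets of admissible curves, notes that this needs only the
anchor, and prolongs anchor-preserving maps. Most of parts (a)--(c) of Lemma \ref{lem:key} can be
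found in \cite{JR} or \cite{Mar15}. Mart\'inez also obtains the local formula \eqref{eq:local} for
variations on a Lie algebroid. He shows that they are tangent to $E^k$ by realizing them through
algebroid morphisms $\T\R^2\to E$, which are constructed in \cite{Mar08} from flows of
time-dependent sections. That argument concerns variational vector fields rather than the
recursively defined relations. Later papers \cite{JR18,Rot} develop an axiomatic theory of higher
algebroids, with the pairs $(E^k,\kappa_k)$ as basic examples.

The anchored bundle $K$ is also known. It is isomorphic to the bundle
$\mathcal T^EE=E\times_{\T M}\T E$, on which $\kappa$ becomes the canonical involution of de Le\'on,
Marrero and Mart\'inez \cite{LMM}. Burke and MacAdam \cite{BM} take such an involution on an
anchored bundle as the definition of an algebroid. A closed formula for $\kappa_k$ close to
\eqref{eq:closed} appears in \cite[Prop.~4.3]{JR}, after the main theorem. What we have not found
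in the literature is the identification of $\kappa_k$ with the prolongation of the anchored bundle
$K$, and the proof which results from it.

\paragraph{Outline of the paper.}
Section \ref{sec:prel} fixes the notation and Section \ref{sec:prol} contains the lemma. The
abstract theorem is proved in Section \ref{sec:higher} and the groupoid theorem in Section
\ref{sec:groupoid}. Section \ref{sec:ex} has two short illustrations.

\begin{ex}\label{ex:lie}
For a Lie algebra $\g$, the graph $K$ consists of the pairs $\big((b,z),(y,z+[y,b])\big)$ in
$\T\g\times\T\g$. Its anchor imposes the equation $\dot b=z$. Hence $K^{[k]}$ consists of the jets
of the familiar rule $\delta y=\dot b+[y,b]$ for Euler--Poincar\'e variations. The general case
differs in that $\delta y$ must also respect the constraint $\dot x=\rho(x)y$.
\end{ex}

\section{Preliminaries}\label{sec:prel}

\subsection{Notation, basic constructions}

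\paragraph{Higher tangent bundles.}
We write $\jet k_t\gamma\in\T^kN$ for the $k$-jet at $t$ of a curve $\gamma$ in a manifold $N$, and
omit $t$ when $t=0$. The tangent projection is $\tau_N$, and $\tau^k_{k-1,N}:\T^kN\to\T^{k-1}N$ is
the truncation. For a function $f$, the symbol $f^{(j)}$ denotes its $j$-th derivative along a
curve, viewed as a function on jets. Coordinates $w$ on $N$ give coordinates $(w^{(j)})_{j\le k}$
on $\T^kN$, and $(w^{(j)},\delta w^{(j)})_{j\le k}$ on both $\T^k\T N$ and $\T\T^kN$. The
\emph{canonical flip}
\[
\kappa_{k,N}:\T^k\T N\to\T\T^kN,\qquad \jet k_t\jet 1_s\gamma(t,s)\mapsto\jet 1_s\jet k_t\gamma(t,s),
\]
matches the last two coordinate systems. We put $\kappa_N=\kappa_{1,N}$ and $\kappa_{0,N}=\id$.

Passing from $\gamma(t)$ to $\gamma(t+s)$ embeds $\T^kN$ in $\T^{k-1}\T N$ and in $\T\T^{k-1}N$. In
both spaces it is given by
\begin{equation}\label{eq:hol}
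\delta w^{(j)}=w^{(j+1)}\quad(0\le j\le k-2),\qquad\text{with } w^{(k)}:=\delta w^{(k-1)} .
\end{equation}
Flips and inclusions are natural in $N$ and compatible with truncations. Two chains of inclusions
of $\T^kN$ into the same space agree, since both give a jet of $\gamma(t_1+\dots+t_n)$. We need
three standard facts.
\begin{enumerate}[(J1)]
\item For $k\ge2$, $\ \T^kN=\{A\in\T\T^{k-1}N:\ \tau_{\T^{k-1}N}(A)=\T\tau^{k-1}_{k-2,N}(A)\}$.
\item If $S\subset N$ is a submanifold, then $\T\T^{k-1}S\cap\T^kN=\T^kS$.
\item The diffeomorphism $\kappa_{\T^{k-1}N}\circ\T\kappa_{k-1,N}:\T\T^{k-1}\T N\to\T\T\T^{k-1}N$
restricts to $\kappa_{k,N}$.
\end{enumerate}
Fact (J1) restates \eqref{eq:hol}, and (J2) is \eqref{eq:hol} in a chart adapted to $S$. Fact (J3)
says that $\partial_s$ can be moved past $\partial_t^k$ in two steps.

\paragraph{Graded bundles.}
A \emph{graded bundle} \cite{GR} has fibre coordinates with positive integer weights, and its
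transition maps are polynomial in these coordinates and preserve the weights. Its \emph{degree} is
the top weight, and its \emph{rank} lists the number of coordinates of each weight. Morphisms
preserve weights, and a \emph{graded subbundle} is locally the zero set of some of the graded
fibre coordinates. On $\T^kN$ the weight of $w^{(j)}$ is $j$. For a vector bundle $P\to Q$ with
base coordinates $q$ and linear fibre coordinates $u$, we grade $\T^{k-1}P\to Q$ by giving
$q^{(j)}$ weight $j$ and $u^{(j)}$ weight $j+1$.

\subsection{Almost Lie algebroids and Zakrzewski morphisms}

\paragraph{Relations.}
We identify a relation with its graph. The tangent lift of a smooth relation is the tangent bundle
of its graph. Let $F_1\to M_1$ and $F_2\to M_2$ be vector bundles and let $f:M_2\to M_1$ be smooth.
A relation $r\subset F_1\times F_2$ is a \emph{Zakrzewski morphism} (\emph{ZM}) over $f$ if
\[
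r=\{(v,h(m,v)):(m,v)\in f^*F_1\}
\]
for a vector bundle morphism $h:f^*F_1\to F_2$ over $\id_{M_2}$. Equivalently, $r$ is dual to a
vector bundle morphism $F_2^*\to F_1^*$ over $f$. Maps $\phi_1,\phi_2$ \emph{relate} $r$ to $r'$ if
$(\phi_1\times\phi_2)(r)\subset r'$. This is the meaning of the corresponding commutative squares
in \cite{JR,JR18}.

\paragraph{The relation $\kappa$.}
An \emph{almost Lie algebroid} is a vector bundle $\tau:E\to M$ with a bundle map $\rho:E\to\T M$
and a skew-symmetric bracket of sections such that
\[
[e,fe']=f[e,e']+\rho(e)(f)\,e'\qquad\text{and}\qquad\rho[e,e']=[\rho e,\rho e'].
\]
Choose coordinates $x$ on $M$ and a local frame $(e_i)$ with $[e_i,e_j]=c^l_{ij}e_l$. Write the
anchor as a matrix $\rho(x)$, its derivative in the direction $v$ as $\rho'[v]$, and put
$c(y,b)^l=c^l_{ij}(x)y^ib^j$. The second axiom then reads
\begin{equation}\label{eq:AL}
\rho'[\rho y]\,b-\rho'[\rho b]\,y=\rho\,c(y,b).
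\end{equation}
The relation $\kappa$ of \cite{GU} (see \cite[\S2.2]{JR}) is the submanifold
$K\subset\T E\times\T E$ of pairs
\begin{equation}\label{eq:K}
X=(x,\ b,\ \rho y,\ z),\qquad Y=(x,\ y,\ \rho b,\ z+c(y,b)),
\end{equation}
with free parameters $(x,b;y,z)$. In each vector the first two entries give the point of $E$ and
the last two give the velocity.

Formula \eqref{eq:K} holds in every frame. Indeed, it is the coordinate form of the conditions
$\T\tau(X)=\rho(\tau_EY)$, $\T\tau(Y)=\rho(\tau_EX)$ and
$X\hat\theta-Y\hat\theta=\dd\theta(\tau_EY,\tau_EX)$ for all sections $\theta$ of $E^*$
(cf.\ \cite{LMM,Mar08}). Here $\hat\theta$ is the linear function on $E$ defined by $\theta$, and
$\dd\theta(e,e')=\rho(e)\theta(e')-\rho(e')\theta(e)-\theta([e,e'])$.

\section{Prolongations of anchored bundles}\label{sec:prol}

An \emph{anchored bundle} is a vector bundle $\pi:P\to Q$ with a bundle map $\varrho:P\to\T Q$ over
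$\id_Q$. A \emph{morphism} of anchored bundles is a vector bundle morphism $\phi:P\to P'$, over some
$\phi_0:Q\to Q'$, such that $\varrho_{P'}\circ\phi=\T\phi_0\circ\varrho_P$. If $P$ is anchored, then
so is $\T\pi:\T P\to\T Q$, with anchor $\kappa_Q\circ\T\varrho$.

\begin{df}\label{def:prol}
For $k\ge1$, the \emph{$k$-th prolongation} of $P$ is
\[
P^{[k]}:=(\T^{k-1}\varrho)^{-1}(\T^kQ)\subset\T^{k-1}P .
\]
We write $\varrho_k:P^{[k]}\to\T^kQ$ for the restriction of $\T^{k-1}\varrho$.
\end{df}

\begin{lem}\label{lem:key}
Let $P$ be an anchored bundle with local linear coordinates $(q,u)$.
\begin{enumerate}[(a)]
\item $P^{[k]}$ is a graded subbundle of $\T^{k-1}P\to Q$, with graded coordinates
$(q,u^{(0)},\dots,u^{(k-1)})$. Truncation restricts to the map $P^{[k+1]}\to P^{[k]}$ which forgets
$u^{(k)}$. The map $\varrho_k$ is a morphism of graded bundles.
\item We have
\begin{align*}
P^{[k+1]}&=\{A\in\T^kP:\ \T^k\pi(A)=\T^{k-1}\varrho\circ\tau^k_{k-1,P}(A)\}&&\text{for }k\ge1,\\
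P^{[k+1]}&=\T P^{[k]}\cap\T^kP&&\text{for }k\ge2.
\end{align*}
\item For a morphism $\phi:P\to P'$, the map $\T^{k-1}\phi$ restricts to
$\phi^{[k]}:P^{[k]}\to P'^{[k]}$. If $\phi$ is a fibre-wise isomorphism, then $\phi^{[k]}$ is a
fibre-wise isomorphism of graded bundles over the same base map.
\item The flip $\kappa_{k-1,P}$ maps $(\T P)^{[k]}$ onto $\T(P^{[k]})$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\eps=\dot q-\varrho(q)u$, so that $\eps^{(j)}=q^{(j+1)}-(\varrho(q)u)^{(j)}$. The map
$\T^{k-1}\varrho$ sends $\jet{k-1}(q,u)$ to $\jet{k-1}(q,\varrho(q)u)$. Hence, by \eqref{eq:hol},
\begin{equation}\label{eq:cut}
P^{[k]}=\{\eps^{(j)}=0\ \text{ for }0\le j\le k-2\}.
\end{equation}
The term $(\varrho(q)u)^{(j)}$ is a polynomial of weight $j+1$ in $q^{(1)},\dots,q^{(j)}$ and
$u^{(0)},\dots,u^{(j)}$, with coefficients depending on $q$. Replacing each $q^{(j+1)}$ by
$\eps^{(j)}$ is therefore a triangular, weight-preserving change of coordinates on $\T^{k-1}P$. In
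the new coordinates $P^{[k]}$ is a coordinate subspace.

(a) The first two claims are now clear. The components of $\varrho_k$ are $q$ and
$(\varrho(q)u)^{(j)}$ for $j\le k-1$, and these have the required weights.

(b) The first condition says that $q^{(j+1)}=(\varrho(q)u)^{(j)}$ for $j\le k-1$, which is
\eqref{eq:cut} for $k+1$. Next, $\T P^{[k]}$ is given by $\eps^{(j)}=\dd\eps^{(j)}=0$ for
$j\le k-2$. On $\T^kP$ we have $\dd\eps^{(j)}=\eps^{(j+1)}$. For $k\ge2$ this again gives
\eqref{eq:cut} for $k+1$.

(c) Apply $\T^{k-1}$ to $\varrho_{P'}\circ\phi=\T\phi_0\circ\varrho_P$, and note that
$\T^{k-1}\T\phi_0$ maps $\T^kQ$ into $\T^kQ'$. If $\phi$ is a fibre-wise isomorphism, take for $u$
the pullback of linear fibre coordinates on $P'$. Then $\phi^{[k]}$ reads
$(q,u^{(j)})\mapsto(\phi_0(q),u^{(j)})$.

(d) For the anchored bundle $\T P$, the role of $\eps$ is played by the pair $(\eps,\delta\eps)$,
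where
\[
\delta\eps=\delta\dot q-\varrho'[\delta q]\,u-\varrho\,\delta u
\]
is the differential of $\eps$. Mixed partial derivatives commute, so the flip turns
$(\delta\eps)^{(j)}$ into $\dd\eps^{(j)}$. It thus turns the equations of $(\T P)^{[k]}$ into those
of $\T(P^{[k]})$.
\end{proof}

\section{Higher algebroids}\label{sec:higher}

Throughout this section $E$ is an almost Lie algebroid of rank $r$.

\paragraph{The recursive construction.}
Following \cite[\S4.1]{JR}, put $E^0=M$, $E^1=E$ and
\begin{equation}\label{eq:Ek}
E^2=\{A\in\T E:\T\tau(A)=\rho(\tau_EA)\},\qquad E^{k+1}=\T E^k\cap\T^kE\quad(k\ge2).
\end{equation}
By \eqref{eq:K}, $E^2$ is also the set of $\kappa$-invariant vectors. Let $\tau^1_0=\tau$, and let
$\tau^{k+1}_k:E^{k+1}\to E^k$ be the restriction of $\tau_{E^k}$. The relations
$\kappa_k\subset\T^kE\times\T E^k$ are defined by
\begin{equation}\label{eq:kappak}
\kappa_1=\kappa,\qquad
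\kappa_{k+1}=(\kappa_{E^k}\circ\T\kappa_k)\cap(\T^{k+1}E\times\T E^{k+1}).
\end{equation}
Lemma \ref{lem:key}(b) shows at once that $E^k=E^{[k]}$. We write $\rho_k:E^k\to\T^kM$ for the
restriction of $\T^{k-1}\rho$.

\paragraph{The relation $\kappa$ as an anchored bundle.}
In \eqref{eq:K}, the vector $X$ is linear in $(y,z)$ for the vector bundle structure $\tau_E$, and
$Y$ is linear in $(y,z)$ for the structure $\T\tau$. So $(X,Y)\mapsto\tau_E(X)$ makes $K$ a vector
bundle over $E$, with base coordinates $(x,b)$ and fibre coordinates $(y,z)$. We give it the anchor
$\pr_1:(X,Y)\mapsto X$. Definition \ref{def:prol} then reads
\begin{equation}\label{eq:Kk}
K^{[k]}=\T^{k-1}K\cap(\T^kE\times\T^{k-1}\T E).
\end{equation}

\begin{prop}\label{prop:closed}
For every $k\ge1$,
\begin{equation}\label{eq:closed}
\kappa_k=(\id\times\kappa_{k-1,E})\big(K^{[k]}\big).
\end{equation}
This relation is a ZM over $\rho_k$. To a point $a=(x,y^{(0)},\dots,y^{(k-1)})$ of $E^k$ and a
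vector $(b^{(0)},\dots,b^{(k)})$ of $\T^kE$ over $\rho_k(a)$, it assigns the vector of $\T_aE^k$
with components
\begin{equation}\label{eq:local}
\delta x=\rho\,b,\qquad\delta y^{(j)}=b^{(j+1)}+c(y,b)^{(j)}\quad(0\le j\le k-1).
\end{equation}
Here the derivatives of $x$ are computed from $\dot x=\rho(x)y$.
\end{prop}

\begin{proof}
Denote the right-hand side of \eqref{eq:closed} by $\lambda_k$.

\emph{Step 1: $\lambda_k\subset\T^kE\times\T E^k$.} For $(X,Y)$ as in \eqref{eq:K},
\begin{align*}
\T\rho(X)&=(x,\ \rho b,\ \rho y,\ \rho'[\rho y]\,b+\rho z),\\
\T\rho(Y)&=(x,\ \rho y,\ \rho b,\ \rho'[\rho b]\,y+\rho z+\rho\,c(y,b)).
\end{align*}
The flip $\kappa_M$ exchanges the two middle entries. So axiom \eqref{eq:AL} says precisely that
\begin{equation}\label{eq:square}
\kappa_M\circ\T\rho\circ\pr_2=\T\rho\circ\pr_1:\qquad
\vcenter{\xymatrix{K\ar[r]^{\pr_2}\ar[d]_{\pr_1}&\T E\ar[d]^{\kappa_M\circ\T\rho}\\
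\T E\ar[r]^{\T\rho}&\T\T M.}}
\end{equation}
The vertical arrows are the anchors of $K$ and $\T E$. Thus $\pr_2:K\to\T E$ is a morphism of
anchored bundles over $\rho$. By Lemma \ref{lem:key}(c) it maps $K^{[k]}$ into $(\T E)^{[k]}$, and
by Lemma \ref{lem:key}(d) the flip maps the latter onto $\T E^k$.

\emph{Step 2: $\lambda_k$ is a ZM given by \eqref{eq:local}.} By Lemma \ref{lem:key}(a), $K^{[k]}$
has coordinates $(x,b;y^{(j)},z^{(j)})_{j\le k-1}$. Its points are the $(k-1)$-jets of curves
\eqref{eq:K} satisfying $\dot x=\rho y$ and $\dot b=z$ up to order $k-2$. The second component of
such a point lies over $a=\jet{k-1}(x,y)\in E^k$. By \eqref{eq:hol}, the first component is the
element of $\T^kE$ with
\[
x^{(j+1)}=(\rho y)^{(j)},\qquad b^{(j+1)}=z^{(j)}\qquad(0\le j\le k-1).
\]
The first set of equations says that it lies over $\rho_k(a)$. The second identifies the
coordinates of $K^{[k]}$ with the coordinates $(x,y^{(0)},\dots,y^{(k-1)};b^{(0)},\dots,b^{(k)})$ of
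the pullback bundle $\rho_k^*\T^kE$. Differentiating the formula for $Y$ in \eqref{eq:K} gives
\eqref{eq:local}. By Step 1, these components determine a vector of $\T_aE^k$. They are smooth, and
linear in $(b^{(0)},\dots,b^{(k)})$, so $\lambda_k$ is a ZM over $\rho_k$.

\emph{Step 3: $\lambda_k=\kappa_k$.} First we check that
\begin{equation}\label{eq:rec}
K^{[k+1]}=\T K^{[k]}\cap(\T^{k+1}E\times\T^k\T E).
\end{equation}
The inclusion $\subset$ follows from Lemma \ref{lem:key}(b) and \eqref{eq:Kk}. Conversely, an
element of the right-hand side lies in $\T\T^{k-1}K\cap\T^k(\T E\times\T E)$, which is $\T^kK$ by
(J2). So it lies in $K^{[k+1]}$ by \eqref{eq:Kk}.

Now $\lambda_1=\kappa_1$. Assume that $\lambda_k=\kappa_k$. Since $\kappa_{E^k}$ is a restriction of
$\kappa_{\T^{k-1}E}$,
\[
\kappa_{E^k}\circ\T\kappa_k=(\id\times\Theta)\big(\T K^{[k]}\big),\qquad
\Theta:=\kappa_{\T^{k-1}E}\circ\T\kappa_{k-1,E}.
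\]
By (J3), the bijection $\Theta$ restricts to the bijection $\kappa_{k,E}:\T^k\T E\to\T\T^kE$.
Applying $\id\times\Theta$ to \eqref{eq:rec} therefore gives
\begin{equation}\label{eq:rec2}
\lambda_{k+1}=(\kappa_{E^k}\circ\T\kappa_k)\cap(\T^{k+1}E\times\T\T^kE).
\end{equation}
By Step 1, this set is already contained in $\T^{k+1}E\times\T E^{k+1}$. Hence it is the relation
$\kappa_{k+1}$ of \eqref{eq:kappak}.
\end{proof}

\begin{ex}\label{ex:flip}
Let $\alpha:N\to B$ be a submersion. A superscript $\alpha$ will denote jets of maps into a single
fibre of $\alpha$. The bundle $V=\T N^\alpha=\ker\T\alpha$ is a Lie algebroid, anchored by the
inclusion. Take coordinates $(\alpha,n)$ on $N$ and the frame $\partial_n$, for which $c=0$.
Equations \eqref{eq:cut} say that $\alpha^{(j+1)}=0$ and $n^{(j+1)}=y^{(j)}$, so
$V^{[k]}=\T^kN^\alpha$. Formula \eqref{eq:local} becomes $\delta\alpha=0$ and
$\delta n^{(j)}=b^{(j)}$ for $0\le j\le k$. Thus the $k$-th relation of $V$ is the graph of the flip
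$\kappa_{k,N}:\T^k\T N^\alpha\to\T\T^kN^\alpha$. If $B$ is a point, then $V=\T N$ and we get the
whole flip.
\end{ex}

\paragraph{Naturality.}
By a \emph{morphism of almost Lie algebroids} we mean a morphism of anchored bundles $\Phi:E\to E'$
such that $(\T\Phi\times\T\Phi)(K)\subset K'$.

\begin{cor}\label{cor:nat}
For such a morphism, $(\T^k\Phi\times\T\Phi^{[k]})(\kappa_k)\subset\kappa'_k$. Equality holds if
$\Phi$ is a surjective fibre-wise isomorphism.
\end{cor}

\begin{proof}
The map $\T\Phi\times\T\Phi:K\to K'$ is a morphism of anchored bundles over $\Phi$. Its prolongation
maps $K^{[k]}$ into $K'^{[k]}$, which by \eqref{eq:closed} and the naturality of the flip is the
first claim. Let $\Phi$ be a surjective fibre-wise isomorphism over $\Phi_0$. In a frame pulled back
from $E'$, the map $K\to K'$ reads $(x,b;y,z)\mapsto(\Phi_0(x),b;y,z)$. So it is a fibre-wise
isomorphism over the surjection $\Phi$. By Lemma \ref{lem:key}(c) the same is true of its
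prolongation, which is therefore onto.
\end{proof}

\paragraph{Properties of higher algebroids.}
The items below are numbered as in \cite[Thm.~4.2]{JR}. For $k=1$, the inclusion
$E^k\subset\T E^{k-1}$ implicit in (v) and (vii) has to be read as the map $\rho$.

\begin{thm}\label{thm:main}
Let $E$ be an almost Lie algebroid of rank $r$, and let $k\ge1$.
\begin{enumerate}[(i)]
\item $E^k$ is a graded subbundle of $\T^{k-1}E\to M$, of degree $k$ and rank $(r,\dots,r)$.
\item The functions $(x,y^{(0)},\dots,y^{(k-1)})$ on $\T^{k-1}E$ restrict to graded coordinates on
$E^k$, with $x$ of weight $0$ and $y^{(j)}$ of weight $j+1$.
\item $\tau^k_{k-1}$ is a morphism of graded bundles.
\item $\tau^{k+1}_k$ is the restriction of $\tau^k_{k-1,E}$ to $E^{k+1}\subset\T^kE$.
\item $\tau^{k+1}_k$ is the restriction of $\T\tau^k_{k-1}$ to $E^{k+1}\subset\T E^k$.
\item $E^{k+1}=\{A\in\T^kE:\ \T^k\tau(A)=\T^{k-1}\rho\circ\tau^k_{k-1,E}(A)\}$.
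\item $E^{k+1}=\{A\in\T E^k:\ \tau_{E^k}(A)=\T\tau^k_{k-1}(A)\}$.
\item $E^k=(\T^{k-1}\rho)^{-1}(\T^kM)$, and $\rho_k:E^k\to\T^kM$ preserves the gradings.
\item $\kappa_k$ is a ZM over $\rho_k$ from $\T^k\tau:\T^kE\to\T^kM$ to $\tau_{E^k}:\T E^k\to E^k$.
\item For $k\ge2$, the maps $\tau^k_{k-1,E}$ and $\T\tau^k_{k-1}$ relate $\kappa_k$ to
$\kappa_{k-1}$.
\item The maps $\T^k\rho$ and $\T\rho_k$ relate $\kappa_k$ to the flip $\kappa_{k,M}$.
\end{enumerate}
\end{thm}

\begin{proof}
The projection $\tau_{E^k}$ is a restriction of $\tau_{\T^{k-1}E}$, which on $\T^kE$ is the
truncation. This is (iv). Since $E^k=E^{[k]}$, items (i)--(iii), (vi) and (viii) are Definition
\ref{def:prol} and Lemma \ref{lem:key}(a),(b) for $P=E$. For $k=1$, items (v) and (vii) restate the
definition of $E^2$. For $k\ge2$ they follow by intersecting (J1), for $N=E$, with $\T E^k$ and
using (iv).

Item (ix) is Proposition \ref{prop:closed}. Truncation maps $K^{[k]}$ onto $K^{[k-1]}$ by Lemma
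\ref{lem:key}(a), and this gives (x) by \eqref{eq:closed}. Finally, \eqref{eq:square} says that
$\rho:E\to\T M$ is a morphism of almost Lie algebroids, and $\rho^{[k]}=\rho_k$. So (xi) follows
from Corollary \ref{cor:nat} and Example \ref{ex:flip}.
\end{proof}

\section{Reductions of Lie groupoids}\label{sec:groupoid}

\paragraph{The reduction maps.}
Let $\G$ be a Lie groupoid over $M\subset\G$, with source $\alpha$ and target $\beta$. Put
$\A^k(\G)=\T^k\G^\alpha|_M$. For a curve $g$ in a source fibre, define
\[
\RR^k:\T^k\G^\alpha\to\A^k(\G),\qquad\RR^k(\jet kg)=\jet k\big(g(\cdot)\,g(0)^{-1}\big),
\]
and write $\RR=\RR^1$. The Lie algebroid of $\G$ is $E=\A^1(\G)$. Its anchor is $\rho=\T\beta|_E$,
and its bracket is that of right-invariant vector fields \cite{Mac}. As in \cite[\S3]{JR}, consider
the maps
\begin{align*}
\iota^{k-1,1}&:\A^k(\G)\to\T^{k-1}E,&\jet kg&\mapsto\jet{k-1}(\RR\circ\dot g),\\
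\iota^{1,k}&:\A^{k+1}(\G)\to\T\A^k(\G),&\jet{k+1}g&\mapsto\tfrac{\dd}{\dd t}\big|_{0}\,\RR^k(\jet k_tg).
\end{align*}
The next theorem comprises Theorems 3.4 and 4.5 of \cite{JR}.

\begin{thm}\label{thm:groupoid}
Let $E$ be the Lie algebroid of a Lie groupoid $\G$.
\begin{enumerate}[(a)]
\item $\iota^{k-1,1}$ is an isomorphism of graded bundles $\A^k(\G)\to E^k$. It turns the
truncation into $\tau^k_{k-1}$, and $\iota^{1,k}$ into the inclusion $E^{k+1}\subset\T E^k$. Hence
the recursion \eqref{eq:kappak}, run on the bundles $\A^k(\G)$, produces the relations $\kappa_k$
of $E$.
\item $\kappa_k\subset\T^kE\times\T\A^k(\G)$ is a ZM. Its base map $\rho_k$ is determined by
$\rho_k\circ\RR^k=\T^k\beta|_{\T^k\G^\alpha}$.
\item $\kappa_k$ is the reduction of the canonical flip:
\[
\kappa_k=\big\{\big(\T^k\RR(Z),\ \T\RR^k(\kappa_{k,\G}Z)\big):\ Z\in\T^k\T\G^\alpha\big\}.
\]
\item For $k\ge2$, the maps $\tau^k_{k-1,E}$ and $\T\tau^k_{k-1}$ relate $\kappa_k$ to
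$\kappa_{k-1}$, and $\tau^k_{k-1,M}\circ\rho_k=\rho_{k-1}\circ\tau^k_{k-1}$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $V=\T\G^\alpha$ be the algebroid of Example \ref{ex:flip}. The map $\RR:V\to E$ is a surjective
fibre-wise isomorphism over $\beta$. Right translations preserve $\beta$, so
$\rho\circ\RR=\T\beta|_V$, and $\RR$ is a morphism of anchored bundles. A local frame $(e_i)$ of $E$
extends to a frame of $V$ made of right-invariant vector fields $\vec e_i$. By the definition of the
bracket, $[\vec e_i,\vec e_j]=(c^l_{ij}\circ\beta)\,\vec e_l$. In these frames
$\RR(g,y)=(\beta(g),y)$. So $\T\RR\times\T\RR$ sends the pair \eqref{eq:K} for $V$ with parameters
$(g,b;y,z)$ to the pair \eqref{eq:K} for $E$ with parameters $(\beta(g),b;y,z)$. Thus $\RR$ is a
morphism of almost Lie algebroids.

(a) By Lemma \ref{lem:key}(c), the map
\[
\RR^{[k]}:\T^k\G^\alpha=V^{[k]}\to E^k,\qquad\jet kg\mapsto\jet{k-1}(\RR\circ\dot g),
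\]
is a fibre-wise isomorphism of graded bundles over $\beta$. Since $\beta|_M=\id_M$, its restriction
$\iota^{k-1,1}$ over $M$ is an isomorphism, and this isomorphism commutes with truncations. We use
it to identify $\A^k(\G)$ with $E^k$. Multiplying the curve $g$ on the right by a constant does not
change $\RR\circ\dot g$. Therefore
\begin{equation}\label{eq:R}
\RR^k=\RR^{[k]}.
\end{equation}
So $\iota^{1,k}(\jet{k+1}g)$ is the velocity at $0$ of $t\mapsto\jet{k-1}_t(\RR\circ\dot g)$. This is
the image of $\jet k(\RR\circ\dot g)$ under $\T^kE\subset\T\T^{k-1}E$, as claimed.

(b) The first claim is Theorem \ref{thm:main}(ix). By \eqref{eq:R},
$\rho_k\RR^k(\jet kg)=\jet{k-1}(\T\beta\circ\dot g)=\jet k(\beta\circ g)$. This determines $\rho_k$,
because $\RR^k$ is onto.

(c) By Example \ref{ex:flip}, the $k$-th relation of $V$ is the graph of $\kappa_{k,\G}$ on
$\T^k\T\G^\alpha$. Apply the equality in Corollary \ref{cor:nat} to $\Phi=\RR$, and use
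\eqref{eq:R}.

(d) The first claim is Theorem \ref{thm:main}(x). The second holds because $\rho_k$ is a
restriction of $\T^{k-1}\rho$.
\end{proof}

\section{Examples}\label{sec:ex}

\paragraph{Brackets which are not almost Lie.}
The proof also shows that axiom \eqref{eq:AL} cannot be dropped. Suppose that the bracket is only
skew-symmetric and satisfies the Leibniz rule. Formula \eqref{eq:rec2} for $k=1$ and the bijection
$\lambda_2\simeq\rho_2^*\T^2E$ of Step 2 do not use the axiom. So $\kappa_2$ is a ZM over $\rho_2$
only if $\lambda_2\subset\T^2E\times\T E^2$. This means that, on $K^{[2]}$, the function
\[
\delta\eps=(\rho b)^{(1)}-\rho'[\rho b]\,y-\rho\big(z+c(y,b)\big)
=\rho'[\rho y]\,b-\rho'[\rho b]\,y-\rho\,c(y,b)
\]
vanishes, which is \eqref{eq:AL}. The corresponding statement for variations of admissible paths is
due to Grabowska and Grabowski \cite{GG}.

\paragraph{Example \ref{ex:lie} revisited -- the Euler--Lagrange equations.}
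Let $L$ be a function on $E^k$. Along a curve with $\dot x=\rho y$, pair $\dd L$ with the variation
\eqref{eq:local} generated by a compactly supported $b(t)$, and integrate by parts. The integral
vanishes for all such $b$ if and only if
\[
\dot p_i+c^l_{ij}y^jp_l=\rho^a_i\frac{\partial L}{\partial x^a},\qquad\text{where}\quad
p_i=\sum_{m=0}^{k-1}(-1)^m\frac{\dd^m}{\dd t^m}\frac{\partial L}{\partial y^{i,(m)}}.
\]
These are the higher-order Euler--Lagrange equations of \cite{JR,Mar15}. For $E=\g$ the right-hand
side is zero, and they become the higher-order Euler--Poincar\'e equations.

\end{document}
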